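# A short proof of Rolnick's shifting theorem for Stanley sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolnick proved that translating one block of an independent Stanley sequence, and then continuing greedily, gives a regular Stanley sequence. We give a short, self-contained proof for the full range of translations. The same tools give short proofs of his three other construction theorems and his growth estimate. They also prove his conjecture that the second-order coefficient in that estimate is nonnegative.

## 1. Introduction

A set of integers is *3-free* if it contains no nonconstant three-term arithmetic progression. Let $A$ be a finite 3-free set of nonnegative integers containing $0$. The *Stanley sequence* $S(A)$, which goes back to Odlyzko and Stanley [2], is obtained by repeatedly appending the least larger integer that keeps the set 3-free. We identify an increasing sequence with its set of terms.

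Following Rolnick [3], a Stanley sequence $S=(a_n)_{n\ge0}$ is *independent*, with *character* $\lambda$, if there is an $\ell\ge 0$ such that

$$a_{2^j+i}=a_{2^j}+a_i\quad(0\le i<2^j),\qquad a_{2^j}=2a_{2^j-1}-\lambda+1\qquad\text{for all } j\ge\ell. \tag{1}$$

A Stanley sequence $(x_n)$ is *regular*, with such an $S$ as its *core*, with character $\lambda$ and *shift index* $\sigma$, if for all large $j$

$$x_{2^j-\sigma+i}=x_{2^j-\sigma}+a_i\quad(0\le i<2^j),\qquad x_{2^j-\sigma}=2x_{2^j-\sigma-1}-\lambda+1 .$$

Our main subject is the last and hardest of the four theorems in [3].

**Theorem 1** (Rolnick [3, Theorem 1.5]). *Let the Stanley sequence $S=(a_n)$ satisfy (1), let $k\ge\ell$, and let $c$ be an integer with*

$$\lambda\le c\le a_{2^k-2^\ell}-\lambda .$$

*Then the set*

$$A^*=\{a_i:0\le i<2^k\}\cup\{a_i+c:2^k\le i<2^{k+1}\}$$

*is 3-free, and $S(A^*)$ is regular with core $S$.*

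Rolnick takes $\ell$ to be the least *adequate* integer. Adequacy means that (1) holds and that $a_{2^\ell}$ is not in the minimal generating set of $S$. We need only (1).

### Previous work

The only proof of Theorem 1 that I know is Rolnick's. It tracks translates of the *omitted set*, the nonnegative integers that neither lie in $S$ nor complete a progression with two smaller terms. It uses a bound on this set and two covering lemmas, the second proved by a telescoping union [3, Lemmas 2.13, 4.3, 4.4]. An induction then halves both the current block and the preceding terms, and glues together the four resulting families of covered integers.

Moy and Rolnick [1] introduced the study of independent sequences through modular arithmetic. They state a version of Theorem 1 for their modular sequences [1, Theorem 3.3], but refer to [3] for the argument.

### What is new

Sections 2 and 3 prove Theorem 1 from the definitions. There are two simplifications.

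- One short lemma replaces the three lemmas above. It is proved by reducing modulo $a_{2^\ell}$ and writing the quotient in ternary. The omitted set never appears.
- The induction carries only one statement, that a certain difference set contains an interval. Its step consists of placing intervals end to end.

The formula for the shifted blocks is Rolnick's. The decomposition (4) below appears in Rolnick and Venkataramana [4], and Lemma 2(a) is a form of the covering half of [1, Proposition 2.3]. We prove everything we use.

Section 4 is not needed for Theorem 1. It proves the other three theorems of [3], the growth estimate, and Conjecture 2.8 of [3]. That conjecture is listed as open in [4], and I know of no earlier proof.

## 2. Preliminaries

Intervals are intervals of integers unless stated otherwise. We write $nY=\{ny:y\in Y\}$, so that $2Y-Z=\{2y-z:y\in Y,\ z\in Z\}$. Put

$$W(Y)=\{2y-z:\ y,z\in Y,\ z\le y\}.$$

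Note that $Y\subseteq W(Y)$. The greedy algorithm rejects $x$ exactly when $x=2y-z$ for two earlier terms $z<y$. This gives the usual criterion.

> **(G)** Let $X$ be a set of nonnegative integers containing $0$ and $m$. Then $X=S(X\cap[0,m])$ if and only if $X$ is 3-free and $W(X)$ contains every integer greater than $m$.

Let $T$ be the set of nonnegative integers whose ternary digits are all $0$ or $1$, and let $T_n=T\cap[0,3^n)$. The set $T$ is 3-free, because the equation $x+z=2y$ involves no carries and so forces $x=y=z$ digit by digit.

Each of the digits $-1,0,1,2$ lies in $2\{0,1\}-\{0,1\}$. Write nonnegative numbers in ternary and negative numbers in balanced ternary (digits $-1,0,1$). This gives

$$2T_n-T_n\supseteq\bigl[-\tfrac12(3^n-1),\ 3^n\bigr). \tag{2}$$

Now let $S$ satisfy (1). For $j\ge\ell$ put

$$L_j=\{a_0,\dots,a_{2^j-1}\},\qquad M_j=\max L_j,\qquad N_j=a_{2^j}.$$

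Then

$$L_{j+1}=L_j+\{0,N_j\},\qquad 2M_j=N_j+\lambda-1,\qquad N_{j+1}=3N_j. \tag{3}$$

The first two identities restate (1), and they imply the third. Iterating them gives

$$L_{j+n}=L_j+N_jT_n,\qquad S=L_j+N_jT. \tag{4}$$

**Lemma 2.** *For every $j\ge\ell$ we have $0\le\lambda\le M_j$, and:*

*(a) $W(L_j)$ meets every residue class modulo $N_j$;*

*(b) $2L_j-L_j\supseteq\bigl[\lambda-\tfrac12(N_j-N_\ell),\ N_j\bigr)$.*

*Proof.* (a) Write $N=N_j$ and let $0\le r<N$. For large $n$, (G) gives $3^nN+r\in W(S)$. By (4),

$$3^nN+r=(2u-v)+N(2s-t)$$

with $u,v\in L_j$, $s,t\in T$ and $v+Nt\le u+Ns$. If $v>u$, then $t<s$ and $|2u-v|<N$. This forces $2s-t\in\{3^n,3^n+1\}\subseteq T$, which is impossible because $T$ is 3-free. So $v\le u$, and $r\equiv 2u-v\in W(L_j)$.

By (3), $W(L_j)\subseteq[0,N_j+\lambda)$. Applying (a) to the class of $N_j-1$ therefore gives $\lambda\ge0$. Also $\lambda=2M_j-N_j+1\le M_j$.

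(b) Put $n=j-\ell$ and $h=\frac12(3^n-1)$, and let $\lambda-hN_\ell\le x<3^nN_\ell$. By (a), $x=w+qN_\ell$ for some $w\in W(L_\ell)$ and some integer $q$. Since $0\le w<N_\ell+\lambda$, we have $-h\le q<3^n$. So $q\in2T_n-T_n$ by (2), and $x\in2L_j-L_j$ by (4). ∎

## 3. Proof of Theorem 1

For $j\ge k$ put

$$c_j=2^{j-k}c,\qquad b_j=N_j+c_j,\qquad \Gamma_j=b_j+L_j .$$

We show that $S(A^*)$ equals

$$X=L_k\cup\Gamma_k\cup\Gamma_{k+1}\cup\cdots .$$

By (1), $a_{2^k-2^\ell}=N_\ell+\dots+N_{k-1}=\frac12(N_k-N_\ell)$. The hypothesis on $c$ and (3) therefore give

$$\lambda\le c_j\le \tfrac12N_j,\qquad b_{j+1}=2b_j+N_j. \tag{5}$$

In particular, $L_k,\Gamma_k,\Gamma_{k+1},\dots$ occur in increasing order. Let $P_j$ be the part of $X$ preceding $\Gamma_j$. Then $P_k=L_k$, $P_{k+1}=A^*$, and

$$\max P_j=M_j+c_{j-1}\qquad(j>k). \tag{6}$$

Since $\lambda\le M_k$, the sets $X$ and $S$ have the same elements below $\lambda$.

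**Step 1: $2L_j-P_j\supseteq[-c_j,N_j)$ for all $j\ge k$.**

For $j=k$ this follows from Lemma 2(b) and the upper bound on $c$. Assume it for $j$. By Lemma 2(b) and $c_j\ge\lambda$,

$$2L_j-\Gamma_j\supseteq[\lambda,N_j)-b_j\supseteq[-N_j,-c_j).$$

Hence $2L_j-P_{j+1}\supseteq[-N_j,N_j)$. Adding $\{0,2N_j\}$ gives

$$2L_{j+1}-P_{j+1}\supseteq[-N_j,3N_j)\supseteq[-c_{j+1},N_{j+1}).$$

**Step 2: every $x>\max A^*$ lies in $W(X)$.**

Choose $j\ge k$ with $b_j\le x<b_{j+1}$, and put $r=x-b_j$. If $r\ge N_j$, then $x-2b_j\in[-c_j,N_j)$. Step 1 then gives $x\in2\Gamma_j-P_j\subseteq W(X)$.

Suppose $r<N_j$. By Lemma 2(a), $W(L_j)$ contains $r$ or $N_j+r$. In the first case $x\in W(\Gamma_j)$.

In the second case, write $N_j+r=2u-v$ with $u,v\in L_j$. Then $r+v\le 2M_j-N_j<\lambda$. So $v\in X$, and $j>k$ because $x>b_k+M_k$. Also $u\ge N_j/2>N_{j-1}$, so $u+c_{j-1}\in\Gamma_{j-1}$. Therefore

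$$x=2(u+c_{j-1})-v\in W(X).$$

**Step 3: $X$ is 3-free.**

Suppose that $z<y<x$ is a progression in $X$. Since $L_k$ is 3-free, $x\in\Gamma_j$ for some $j$. By (5) and (6), or directly if $j=k$, the gap before $\Gamma_j$ satisfies

$$b_j-\max P_j\ge N_j-M_j+\lambda=M_j+1 .$$

This exceeds the diameter of $\Gamma_j$. So $y\in\Gamma_j$ would force $z\in\Gamma_j$, which is impossible because $\Gamma_j$ is 3-free. Thus $y\in P_j$.

Now $2y\ge x\ge b_j$. Since $2M_k<b_k$, we have $j>k$. Since $b_j>2b_{j-1}$, we have $y\in\Gamma_{j-1}$. Undo the translations by putting

$$y'=y-c_{j-1}\in L_j,\qquad x'=x-2c_{j-1}\in N_j+L_j.$$

Then $z=2y'-x'\le2M_j-N_j<\lambda$, so $z\in S$. Hence $z,y',x'$ is a nonconstant progression in $S$, a contradiction.

**Conclusion.** By Steps 2 and 3 and (G), the set $A^*$ is 3-free and $X=S(A^*)$. Write $X=(x_n)$. Since $|P_j|=2^j$, equations (3) and (6) give, for $j>k$ and $0\le i<2^j$,

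$$x_{2^j+i}=b_j+a_i,\qquad x_{2^j}=b_j=2(M_j+c_{j-1})-\lambda+1=2x_{2^j-1}-\lambda+1 .$$

So $X$ is regular, with core $S$ and shift index $0$. ∎

*Remark.* The proof is unchanged if the indices $2^j$ are replaced by $m2^j$. It therefore also proves the modular version [1, Theorem 3.3].

## 4. The other main results of [3]

### 4.1. Growth

Let $\theta=\log_23$. The next theorem contains Proposition 2.7 and Corollary 2.9 of [3], with Type 1 growth in the precise form used in [1]. The inequality $\beta\ge0$ is Conjecture 2.8 of [3].

**Theorem 3.** *Let $(x_n)$ be regular with shift index $\sigma$. There are $\alpha>0$ and $\beta\ge0$ such that $x_{2^j-\sigma}=\alpha3^j+\beta2^j$ for all large $j$. Moreover,*

$$\liminf x_n/n^\theta=\alpha/2,\qquad \limsup x_n/n^\theta=\alpha .$$

*Proof.* Use the notation of Section 2 for the core, and write $N_j=\alpha3^j$ and $b_j=x_{2^j-\sigma}$. For large $j$,

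$$b_{j+1}=2(b_j+M_j)-\lambda+1=2b_j+N_j .$$

So $b_j-N_j$ doubles at each step, and $b_j=N_j+\beta2^j$ for a constant $\beta$.

The term $z$ preceding $b_j$ satisfies $z-b_j=\frac12(\lambda-1-N_j-\beta2^j)$. If $\beta<0$, then for large $j$ this negative integer lies in the interval of Lemma 2(b). Then $z=2(b_j+u)-(b_j+v)$ with $u,v\in L_j$, which gives a nonconstant progression in $(x_n)$. Hence $\beta\ge0$.

Write $T=(t_n)$. Regularity and (4) give $x_{n-\sigma}=a_n+O(n)=\alpha t_n+O(n)$. We have $t_{2^j+i}=3^j+t_i$ for $0\le i<2^j$, and $1\le(1+\xi)^\theta-\xi^\theta\le2$ for real $0\le\xi\le1$. By induction,

$$\tfrac12\bigl((n+1)^\theta-1\bigr)\le t_n\le n^\theta .$$

Equality holds on the left for $n=2^j-1$ and on the right for $n=2^j$. This gives both limits. ∎

### 4.2. Products

Following [1], call a set $L\subseteq[0,N)$ containing $0$ *modular modulo $N$* if:

- $W(L)$ meets every residue class modulo $N$; and
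- $u+w\equiv2v\pmod N$ with $u,v,w\in L$ forces $u=v=w$.

For such an $L$ and every Stanley sequence $S(B)$,

$$S(L+NB)=L+N\,S(B). \tag{7}$$

Indeed, a progression in the right side lies in one residue class, so it is constant. If $x>\max L+N\max B$, write $x=w+Nq$ with $w\in W(L)$. Since $w<\max L+N$, we have $q\ge\max B$. So $q\in W(S(B))$ and $x\in W(L+NS(B))$. Now (G) gives (7). This is essentially the argument of [3] and [1].

**Theorem 4** ([3, Theorem 1.3]). *Let $S$ satisfy (1), let $k\ge\ell$, and let $S(B)$ be regular with character $\mu$ and shift index $\sigma$. Then $S(L_k+N_kB)=L_k+N_kS(B)$. This sequence is regular, with character $N_k\mu+\lambda$ and shift index $2^k\sigma$. It is independent if and only if $S(B)$ is.*

*Proof.* Write $L=L_k$ and $N=N_k$. Suppose $u,v,w\in L$ and $u+w\equiv2v\pmod N$. Then $u+w-2v\in\{0,-N,N\}$. The last two values would give the nonconstant progressions $u,v,w+N$ and $u,v+N,w+N$ in $S$, respectively. So $u=v=w$. By Lemma 2(a), $L$ is modular, and (7) applies.

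For any Stanley sequence $Y=(y_n)$, the terms of the Stanley sequence $L+NY$ are $x_{2^kn+i}=Ny_n+a_i$, where $0\le i<2^k$. Hence

$$x_{2^k(p+n)+i}-x_{2^kp}=N(y_{p+n}-y_p)+a_i,$$

$$2x_{2^kp-1}-x_{2^kp}+1=N(2y_{p-1}-y_p+1)+\lambda .$$

Taking $p=2^j$ shows that $L+NY$ is independent exactly when $Y$ is, and that a character $\mu$ becomes $N\mu+\lambda$. Now take $Y=S(B)$, with core $Y'$, and $p=2^j-\sigma$. The same identities show that $L+NY$ is regular, with core $L+NY'$ and shift index $2^k\sigma$. ∎

### 4.3. The two explicit families

A set $D\subseteq T_k$ is a *down-set* if it is nonempty and closed under changing ternary digits from $1$ to $0$.

**Theorem 5** ([3, Theorems 1.4 and 1.2]). *The sequence $S(A)$ is independent in each of the following cases.*

*(a) $A=\sum_{i=0}^{n-1}\{0,d_i3^i\}$, where $d_i\in\{0,1,2\}$ and $(d_i,d_{i+1})\ne(2,1)$ for all $i$.*

*(b) $A=D\cup\{d\,3^k\}$, where $D\subseteq T_k$ is a down-set and $d\in\{1,2\}$.*

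In [3], part (a) rests on two lemmas whose proofs are omitted, and the proof of (b) is written out only for $d=1$. Sawhney and Tidor [5] prove both cases of (b), and their analogues for all odd primes, by a case analysis of digits. We derive (a) and (b) together from one lemma.

Call a set *tame* if it equals $F+3^nT$ for some $n$ and some $F\subseteq[0,3^n)$ with $|F|=2^n$. Since $T=\{0,1\}+3T$, such a representation then exists for all larger $n$. Three consequences are immediate.

- A tame Stanley sequence is independent.
- For $h\ge0$, the set $h+T=(h+T_n)+3^nT$ is tame.
- If $R\subseteq[0,3^k)$ has $2^k$ elements and each $Y_r$ is tame, then $\bigcup_{r\in R}(r+3^kY_r)$ is tame.

Put $W(Y,Z)=\{2y-z:y\in Y,\ z\in Z,\ z\le y\}$. Call a generating set $B$ with maximum $h$ *good* if $S(B)$ is tame and $W(h+T,S(B))\supseteq[h,\infty)$.

Represent the digits $0,1,2$ as $2\cdot0-0$, $2\cdot1-1$ and $2\cdot1-0$. This writes each $r\in[0,3^k)$ as $2u-v$, with $u,v\in T_k$ and $v\le u$ digit by digit. In particular $W(T)=[0,\infty)$, so $S(\{0\})=T$ and $\{0\}$ is good.

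**Lemma 6.** *Let $B$ be good with maximum $h$, and let $D\subseteq T_k$ be a down-set. Then the Stanley sequence generated by $\bigl(D+3^k(B\setminus\{h\})\bigr)\cup\{3^kh\}$ is the tame set*

$$X=\bigl(D+3^kS(B)\bigr)\cup\bigl((T_k\setminus D)+3^k(h+T)\bigr).$$

*Proof.* Write $X=\bigcup_{u\in T_k}(u+3^kY_u)$, where $Y_u=S(B)$ for $u\in D$ and $Y_u=h+T$ otherwise. The three terms of a progression in $X$ have the same last $k$ digits, since no carries occur in those places. Each $Y_u$ is 3-free, so $X$ is 3-free.

Let $x=r+3^kq$ with $0\le r<3^k$ and $q\ge h$, and write $r=2u-v$ as above. Since $D$ is a down-set, $(Y_u,Y_v)$ is one of

$$(S(B),S(B)),\qquad(h+T,h+T),\qquad(h+T,S(B)).$$

In each case $q\in W(Y_u,Y_v)$, so $x\in W(X)$. Now apply (G) with $m=3^kh$. ∎

*Proof of Theorem 5.* (a) Set $d_i=0$ for $i\ge n$. We prove by induction on $n$ that $A$ is good, and that $\max A+1\in S(A)$ unless $d_0=1$. Both statements hold for $n=0$, when $A=\{0\}$.

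Write $d=d_0$ and $A=\{0,d\}+3B$, where $B$ satisfies the induction hypothesis. Put $h=\max B$ and $H=\max A=d+3h$. Then

$$S(A)=\begin{cases}3S(B)\cup\bigl(1+3(h+T)\bigr)&\text{if }d=0,\\ \{0,d\}+3S(B)&\text{if }d=1,2.\end{cases}$$

The first line is Lemma 6 with $k=1$ and $D=\{0\}$. The second is (7), since $\{0,1\}$ and $\{0,2\}$ are modular modulo $3$. So $S(A)$ is tame, and it contains $H+1$ if $d=0$.

Now $H+T=\{d,d+1\}+3(h+T)$. Pair a piece $e+3(h+T)$ of this set with a piece $f+3S(B)$ or $f+3(h+T)$ of $S(A)$, where $f\le e$. Since $B$ is good and $W(h+T)=[h,\infty)$, this gives

$$W(H+T,S(A))\supseteq(2e-f)+3[h,\infty).$$

We use the following pairs.

| $d$ | pairs $(e,f)$ | values of $2e-f$ |
|---|---|---|
| $0$ | $(0,0),\ (1,1),\ (1,0)$ | $0,\ 1,\ 2$ |
| $1$ | $(1,1),\ (1,0),\ (2,1)$ | $1,\ 2,\ 3$ |
| $2$ | $(2,2),\ (2,0),\ (3,0)$ | $2,\ 4,\ 6$ |

These give every integer at least $H$, except $H+1$ when $d=2$. In that case $d_1\ne1$, so $h+1\in S(B)$. Then $H+1=3(h+1)$ lies in both $S(A)$ and $H+T$, and hence in $W(H+T,S(A))$. This completes the induction.

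(b) We have just shown that $\{0,1\}$ and $\{0,2\}$ are good. Apply Lemma 6 with $B=\{0,d\}$. ∎

## References

1. R. A. Moy and D. Rolnick, *Novel structures in Stanley sequences*, Discrete Math. 339 (2016), 689–698. arXiv:1502.06013.
2. A. M. Odlyzko and R. P. Stanley, *Some curious sequences constructed with the greedy algorithm*, Bell Laboratories internal memorandum, 1978.
3. D. Rolnick, *On the classification of Stanley sequences*, European J. Combin. 59 (2017), 51–70. arXiv:1408.1940. Numbering and comparisons refer to the 2014 arXiv text.
4. D. Rolnick and P. S. Venkataramana, *On the growth of Stanley sequences*, Discrete Math. 338 (2015), 1928–1937. arXiv:1408.4710.
5. M. Sawhney and J. Tidor, *Two classes of modular $p$-Stanley sequences*, arXiv:1506.07941.
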